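# Sharp lifetimes and relaxation profiles for the subcritical Becker–Döring equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray and Pego showed that, for the linearized Becker–Döring equations with rates of order $i^\alpha$, the maximal lifetime of perturbations supported on sizes at most $N$ lies between constant multiples of $N^{1-\alpha}$ and $N$. They left open matching bounds and the nonlinear case. We settle both by proving a two-sided asymptotic estimate for the distance to equilibrium, uniform over all initial data of a given subcritical mass. It gives the exact lifetime, the limiting decay profile, optimal algebraic rates, and a necessary and sufficient condition for exponential convergence. We also determine the spectrum of the linearized operator in the mass norm.

## 1. Introduction

### 1.1 Setting

The Becker–Döring equations are
$$\dot c_i=J_{i-1}-J_i\ \ (i\ge2),\qquad \dot c_1=-J_1-\sum_{i\ge1}J_i,\qquad J_i=a_ic_1c_i-b_{i+1}c_{i+1}.$$
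The coefficients are positive. Except in Theorem 5, we assume
$$a_i/i^\alpha\to1,\qquad b_i/a_i\to z_s\in(0,\infty),\qquad 0\le\alpha<1.\tag{H}$$
For $\alpha>0$ these are the hypotheses of the cutoff theorem in [MP2]. Put $\beta=1-\alpha$.

Let $\ell^1_k$ be the sequence space with norm $\|x\|_k=\sum i^k|x_i|$, and let $e_j$ be the unit vectors. The mass is $\mu(x)=\sum ix_i$, and $X_k=\{x\in\ell^1_k:\mu(x)=0\}$ for $k\ge1$.

A *solution* is a nonnegative $c\in C([0,\infty);\ell^1_1)$ satisfying the equations componentwise. By [BCP], solutions exist for all nonnegative data of finite mass and conserve mass. If the mass is positive, then $c_i(t)>0$ for all $i$ and all $t>0$. We do not need uniqueness.

Let $\tilde Q_1=1$, $\tilde Q_{i+1}=a_i\tilde Q_i/b_{i+1}$, and $\rho_s=\sum i\tilde Q_iz_s^i\le\infty$. For $0\le\sigma<\rho_s$, the equilibrium of mass $\sigma$ is $Q^\sigma_i=\tilde Q_iZ(\sigma)^i$. The function $Z$ is increasing, 1-Lipschitz and less than $z_s$. Fix $0<\rho<\rho_s$ and put
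$$Q=Q^\rho,\qquad z=Z(\rho),\qquad v=z_s-z,\qquad \xi_i=\frac{iQ_i}{\sum_j j^2Q_j}.$$
Note that $Q_{i+1}/Q_i\to z/z_s<1$.

For a number $\zeta$, put $I_i(x)=a_i\zeta x_i-b_{i+1}x_{i+1}+a_iQ_ix_1$ and
$$(L_\zeta x)_i=I_{i-1}(x)-I_i(x)\ \ (i\ge2),\qquad (L_\zeta x)_1=-I_1(x)-\sum_{i\ge1}I_i(x).$$
If $c$ is a solution, then $u=c-Q$ satisfies exactly $\dot u=L_{c_1(t)}u$. The linearized operator is $L=L_z$, and $L\xi=0$. The variable used in [MP1, MP2] is $h_i=u_i/Q_i$, with the same norms.

We use [MP1, Theorem 2.11]: the closure of $L$ generates a bounded $C_0$-semigroup on $X_1$. Setting $e^{tL}\xi=\xi$ extends it to $\ell^1_1$. Its orbits solve $\dot u=Lu$ componentwise, because each $(Lu)_i$ is a continuous functional on $\ell^1_1$.

### 1.2 Previous results

To my knowledge, the best results under (H) are the following.

* **Lifetimes.** For the linearized equation, Murray and Pego [MP2] bound the maximal lifetime in $X_1$ of data supported in $[1,N]$ below by $\delta N^\beta$ and above by $CN$. They confine a pulse starting in $[N_1,N_2]$ between characteristics of speeds $2v$ and $v/2$, for $t<\delta N_1^\beta$. They note that their bounds do not match and do not cover the nonlinear equation.
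* **Algebraic rates.** In [MP1], $\|e^{tL}\|_{X_l\to X_k}\le Ct^{-(l-k)}$ for $1<k<l$. For the nonlinear equation the rate is $t^{-(l-k-1)}$, for small data and $l>k+2$. For large data with finite $l$-th moment, under further mild hypotheses, Cañizo, Einav and Lods [CEL1, CEL2] bound the relative free energy
$$H(c|Q)=\sum\big(c_i\log(c_i/Q_i)-c_i+Q_i\big)$$
by $Ct^{-(l-1)/\beta}$. The Csiszár–Kullback inequality then gives half this exponent in unweighted $\ell^1$. Optimality is left open in [CEL1].
* **Exponential rates.** Improving on Jabin and Niethammer [JN], Cañizo and Lods [CL] prove exponential convergence when $\sum e^{\eta i}c_i(0)<\infty$ for some $\eta>0$.
* **Spectrum.** If $a_i\to\infty$ and the increments of $a_i,b_i$ tend to zero, the imaginary axis consists of approximate eigenvalues of $L$ in $X_k$ [MP2].

### 1.3 New results

Define
$$A(x,\theta)=(x^\beta-\beta\theta)_+^{1/\beta},\qquad M_k(\theta)=\sum_j|f_j|\,A(j,\theta)^k,$$
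where $f$ is the initial datum. We treat two cases together.

**(N)** Here $c$ is any solution of mass $\rho$, $f=c(0)$ and $u=c-Q$. The clock $\Theta$ solves
$$\dot\Theta=F(\Theta):=z_s-Z\big(\rho-M_1(\Theta)\big),\qquad\Theta(0)=0.$$
On $[0,\infty)$ the function $F$ is Lipschitz and nonincreasing, with values in $[v,z_s]$.

**(L)** Here $f$ is real, $\|f\|_1\le1$, $u(t)=e^{tL}f-\mu(f)\xi$ and $\Theta(t)=vt$.

In both cases put $\mathcal M_k(t)=M_k(\Theta(t))$. Let $\kappa_1=2$, and $\kappa_k=1$ for $k>1$.

**Theorem 1.** *Let $k\ge1$ and $0<\varepsilon<1$. There are $T,\lambda>0$, depending only on $k,\varepsilon,\rho$ and the coefficients, such that in both cases, whenever $\|f\|_k<\infty$ and $t\ge T$,*
$$(\kappa_k-\varepsilon)\,\mathcal M_k\big((1+\varepsilon)t\big)-e^{-\lambda t}\ \le\ \|u(t)\|_k\ \le\ (\kappa_k+\varepsilon)\,\mathcal M_k\big((1-\varepsilon)t\big)+e^{-\lambda t}.$$
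*In case (L), the lower bound is asserted for $f\ge0$.*

The next theorem follows a pulse for its whole life, at the sharp speed.

**Theorem 2.** *For $0<\varepsilon<1$ there is $C$ with the following property. Let $f\ge0$ have mass one and support in $[N_1,N_2]$, and let $t>0$. Then there is $g\ge0$, supported in*
$$\big[A(N_1,(1+\varepsilon)vt),\ A(N_2,(1-\varepsilon)vt)\big],$$
*such that*
$$\big\|e^{tL}f-g-(1-\mu(g))\xi\big\|_1\le C/t$$
*and*
$$M_1((1+\varepsilon)vt)-C/t\le\mu(g)\le M_1((1-\varepsilon)vt)+C/t.$$

**Corollary 3 (exact lifetimes).** *Let $T_N=\dfrac{N^{1-\alpha}}{(1-\alpha)(z_s-z)}$.*

*(a) Let $d_N(t)$ be the supremum of $\|e^{tL}f\|_1$ over $f\in X_1$ with $\|f\|_1=1$ and support in $[1,N]$. For every $s_0>0$, uniformly in $s\ge s_0$,*
$$d_N(sT_N)\longrightarrow(1-s)_+^{1/(1-\alpha)}\qquad(N\to\infty).$$
*For each $s>1$ there is $\lambda>0$ such that $d_N(t)\le e^{-\lambda t}$ for all large $N$ and all $t\ge sT_N$.*

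*(b) Let $0<m<\rho$. Let $t_N(m)$ be the supremum of the times at which some solution of mass $\rho$, initially supported in $[1,N]$, has $\|c(t)-Q\|_1\ge2m$. Then*
$$\frac{t_N(m)}{N^\beta}\longrightarrow\tau(m):=\max_{m\le y\le\rho}\ y^{-\beta}\int_m^y\frac{x^{-\alpha}\,dx}{z_s-Z(\rho-x)}.$$
*The function $\tau$ is continuous and strictly decreasing, and $\tau(0+)=1/(\beta v)$.*

Thus the lifetime is $T_N$ for both equations. The distance decreases continuously on this time scale, so there is no cutoff in the strict Markov-chain sense.

**Corollary 4 (optimal rates).** *Let $c$ be a solution of mass $\rho$, and let $1\le k<l$.*

*(a) For $t\ge T$ we have $\|c(t)-Q\|_k\le C\|c(0)\|_l\,t^{-(l-k)/\beta}$, with $C,T$ independent of $c$. Also $\|e^{tL}\|_{X_l\to X_k}\asymp t^{-(l-k)/\beta}$ as $t\to\infty$.*

*(b) If $c_j(0)\sim c_*j^{-l-1}$ with $c_*>0$, then*
$$\|c(t)-Q\|_k\sim\kappa_kc_*\,(\beta vt)^{-(l-k)/\beta}\int_1^\infty(x^\beta-1)^{k/\beta}x^{-l-1}\,dx,$$
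*and $\liminf_{t\to\infty} t^{(l-1)/\beta}H(c(t)|Q)>0$.*

*(c) For $r>0$, we have $\|c(t)-Q\|_1=O(t^{-r})$ if and only if $\sum_{j\ge n}jc_j(0)=O(n^{-\beta r})$.*

*(d) For $0<r\le1$, we have $\|c(t)-Q\|_1=O(e^{-\lambda t^r})$ for some $\lambda>0$ if and only if $\sum e^{\eta j^{\beta r}}c_j(0)<\infty$ for some $\eta>0$.*

The data in (b) have all moments of order below $l$, so the exponent of [CEL1] is optimal. By (d), the exact condition for exponential convergence is a finite moment with weight $e^{\eta j^{1-\alpha}}$.

**Theorem 5 (spectrum).** *In place of (H), assume $a_i\to\infty$, $a_i=o(i)$, $a_{i+1}/a_i\to1$ and $b_i/a_i\to z_s\in(0,\infty)$. Every $\omega$ with $\operatorname{Re}\omega<0$ is an eigenvalue of $L$ in every (complexified) $X_k$. The spectrum of $L$ in $X_1$ is exactly the closed left half-plane.*

These hypotheses are implied by those of the spectral theorem in [MP2].

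### 1.4 Method and conventions

We separate the initial clusters that have not yet dissolved from the rest. The former follow a killed birth–death chain. The rest are uniformly tight and stay close to an equilibrium.

The picture of transported large clusters and equilibrated small ones comes from coarsening theory [P, N], and the characteristics $A$ appear in [MP2]. Our splitting is related to the operator decompositions of [CL, MP1], which follow Gualdani, Mischler and Mouhot. The quasilinear form $\dot u=L_{c_1}u$ is used in [MP1], and the use of Hardy's inequality is from [CL]. In case (N) we use compactness, so the time $T$ is not explicit.

In Sections 2–6, all constants, thresholds for "large $t$", and $o(\cdot)$ terms are **uniform in the solution**. They may depend on $\rho$, the coefficients, and parameters such as $k$ and $\varepsilon$. We use the convention $0^0=0$.

Put $\phi(x)=x^\beta/\beta$, so that $\phi(A(x,\theta))=(\phi(x)-\theta)_+$. For $\sigma>0$,
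$$A(x,\theta+\sigma)>0\ \Longrightarrow\ A(x,\theta)\ge\phi^{-1}(\sigma).\tag{1}$$
Hence
$$M_l(\theta+\sigma)\le(\beta\sigma)^{-(k-l)/\beta}M_k(\theta)\qquad(0\le l\le k).\tag{2}$$

## 2. Free energy

Give $\mathcal B=\{x\ge0:\mu(x)\le\rho\}$ the compact topology of coordinatewise convergence. Let $\bar Q_i=\tilde Q_iz_s^i$, so that $\log\bar Q_i=o(i)$. Define
$$V(x)=\sum x_i\big(\log(x_i/\bar Q_i)-1\big),\qquad D(x)=\sum J_i(x)^2.$$
Both series converge uniformly on $\mathcal B$. For $V$, use $y|\log y|\le2(y+i^{-2})\log i$ for $0\le y\le1$ and $i\ge2$. For $D$, use $\sum_{i\ge n}|J_i|\le Cn^{-\beta}$. Thus $V$ and $D$ are continuous and bounded.

The zeros of $D$ in $\mathcal B$ are the $Q^\sigma$ with $0\le\sigma\le\rho$. Each $Q^\sigma$ is the unique minimizer of $V$ at mass $\sigma$, because $V(x)-V(Q^\sigma)=H(x|Q^\sigma)$ when $\mu(x)=\sigma>0$.

The next lemma combines the H-theorem of [BCP] with an idea of [JN].

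**Lemma 6.** *Every solution of mass $\rho$ satisfies*
$$V(c(t))+C^{-1}\int_s^tD(c(r))\,dr\le V(c(s))\qquad(0\le s\le t).$$
*The set $\{t:c_1(t)>z+v/2\}$ has measure at most a constant $T_0$.*

*Proof.* By continuity we may assume $s>0$. Let $\psi_i=\log(c_i/\bar Q_i)$. The $n$-th partial sum of $V(c)$ has derivative
$$-\sum_{i<n}J_i\log\frac{a_ic_1c_i}{b_{i+1}c_{i+1}}\ -\ J_n\log c_n\ +\ J_n\log\bar Q_n\ -\ \psi_1\sum_{i\ge n}J_i.$$
The first term is at most $-C^{-1}\sum_{i<n}J_i^2$, since $(x-y)\log(x/y)\ge(x-y)^2/\max(x,y)$. For large $n$ the second is at most $\rho a_nc_n|\log c_n|\le Cn^{-\beta}\log n$. The integral of the third tends to zero, because
$$\int_s^tJ_n\,dr=\sum_{i>n}(c_i(t)-c_i(s))=O(1/n).$$
The fourth tends to zero uniformly on $[s,t]$. Integrating and letting $n\to\infty$ proves the inequality.

In particular $\int_0^\infty D(c)\,dt\le C$. The second assertion follows because $D$ is bounded away from zero on the compact set $\{x\in\mathcal B:x_1\ge z+v/2\}$. ∎

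From now on let $\zeta=c_1$ in case (N), and $\zeta\equiv z$ in case (L). In both cases $0\le\zeta\le\rho$, $\dot u=L_\zeta u$ and $\mu(u)=0$. Put
$$\vartheta(t)=\int_0^t(z_s-\zeta(r))\,dr.$$
Lemma 6 gives
$$\tfrac v2(t-s)-C\le\vartheta(t)-\vartheta(s)\le z_s(t-s)\qquad(s\le t).\tag{3}$$

## 3. The motion of one cluster

Let $S_t$ be the Markov chain on $\{1,2,\dots\}$ that is absorbed at $1$ and jumps from $i\ge2$ to $i+1$ at rate $a_i\zeta(t)$ and to $i-1$ at rate $b_i$. Denote its generator by $G$. The rates are $O(i)$, so the chain does not explode and $\mathbb E_{s,j}S_t\le je^{C(t-s)}$. Put $Y_t=S_t\mathbf 1_{\{S_t\ge2\}}$ and
$$(U(t,s)x)_i=\sum_{j\ge2}x_j\,\mathbb P_{s,j}(S_t=i)\ \ (i\ge2),\qquad (U(t,s)x)_1=0.$$

For $x\in\ell^1_1$, let $y(t)=U(t,s)x$. The forward equation says that $\dot y_i=(L_\zeta y)_i$ for $i\ge2$. Dynkin's formula gives
$$\frac d{dt}\mu(y)=\sum_{i\ge2}(a_i\zeta-b_i)y_i-b_2y_2=-(L_\zeta y)_1,\qquad\Big|\frac d{dt}\mu(y)\Big|\le C\|y\|_\alpha.\tag{4}$$

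We also need Duhamel's formula. Suppose $x(r)$ and $g(r)$ are bounded in $\ell^1_1$ on $[s,t]$, have continuous coordinates, and satisfy
$$\dot x_i=\mathbf 1_{\{i\ge3\}}a_{i-1}\zeta x_{i-1}-(a_i\zeta+b_i)x_i+b_{i+1}x_{i+1}+g_i\qquad(i\ge2).$$
Then, in the coordinates $i\ge2$,
$$x(t)=U(t,s)x(s)+\int_s^tU(t,r)g(r)\,dr.\tag{5}$$
Indeed, fix $i\ge2$ and put $P_j(r)=\mathbb P_{r,j}(S_t=i)$. The backward equation gives
$$\frac d{dr}\sum_{j=2}^nx_jP_j=\sum_{j=2}^ng_jP_j+b_{n+1}x_{n+1}P_n-a_n\zeta x_nP_{n+1}.$$
The last two terms are $O(n^{-\beta})$, and (5) follows.

**Lemma 7.** *Let $\varepsilon>0$. For every sufficiently small $\eta>0$ there is $C$ such that, for $j\ge2$, $s\le t$ and $\theta=\vartheta(t)-\vartheta(s)$,*
$$\mathbb E_{s,j}\big[e^{\eta\phi(S_t)};S_t\ge2\big]\le Ce^{\eta(\phi(j)-\theta+\varepsilon(t-s))},$$
$$\mathbb E_{s,j}\big[e^{-\eta\phi(S_t)}\big]\le Ce^{-\eta(\phi(j)-\theta-\varepsilon(t-s))}.$$

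*Proof.* The increments $d_i=\phi(i)-\phi(i-1)$ satisfy $d_i\sim i^{-\alpha}$. Choose $K\ge2$ such that
$$|a_i\zeta d_{i+1}-b_id_i+z_s-\zeta|\le\varepsilon/2\qquad(i>K,\ 0\le\zeta\le\rho).$$
Let $\phi^\pm$ agree with $\phi$ on $[K,\infty)$. For $2\le i\le K$, define their increments $d_i^\pm=\phi^\pm(i)-\phi^\pm(i-1)$ by
$$b_id_i^+=a_i\rho\,d_{i+1}^++z_s,\qquad d_i^-=0,$$
the first by downward recursion. Then $\phi^\pm-\phi$ is bounded. Also $G\phi^+\le-z_s$ on $[2,K]$ and $G\phi^-\ge0$ on $[1,K]$. With $\chi=\mathbf 1_{\{\zeta>z+v/2\}}$, we obtain
$$G\phi^+\le-(z_s-\zeta)+\varepsilon/2\ \ (i\ge2),\qquad G\phi^-\ge-(z_s-\zeta)-\varepsilon/2-\rho\chi\ \ (i\ge1).$$

The increments are $O(i^{-\alpha})$ and the rates are $O(i^\alpha)$. For $\eta\le1$, Taylor's formula therefore gives
$$Ge^{\pm\eta\phi^\pm}\le\big(\pm\eta G\phi^\pm+C\eta^2\big)e^{\pm\eta\phi^\pm}.$$
If $C\eta\le\varepsilon/2$, the processes
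$$\mathbf 1_{\{S_r\ge2\}}\,e^{\eta(\phi^+(S_r)+\vartheta(r)-\varepsilon r)}\qquad\text{and}\qquad e^{-\eta(\phi^-(S_r)+\vartheta(r)+\varepsilon r+\rho\int_0^r\chi)}$$
are nonnegative local supermartingales, hence supermartingales. Take expectations and use $\int_0^\infty\chi\le T_0$. ∎

Fix $\eta_0>0$ allowed by Lemma 7 for $\varepsilon=v/4$, and so small that $\sum i^2e^{2\eta_0\phi(i)}Q_i<\infty$. Put $\|x\|_*=\sum e^{\eta_0\phi(i)}|x_i|$. Lemma 7 and (3) give, with $\lambda_0=\eta_0v/4$,
$$\|U(t,s)x\|_*\le Ce^{-\lambda_0(t-s)}\|x\|_*.\tag{6}$$
Moreover,
$$\sum_{i\ge\phi^{-1}(\sigma)}i^k|x_i|\le Ce^{-\eta_0\sigma/2}\|x\|_*.\tag{7}$$

The surviving initial clusters and their mass are
$$w(t)=U(t,0)f,\qquad m(t)=\mu(w(t)).$$

**Lemma 8.** *Let $k\ge0$ and $\varepsilon>0$, and put $A_j^\pm=A(j,\vartheta(t)\mp\varepsilon t)$. There are $C,\lambda>0$ such that, for $j\ge2$ and $t\ge0$,*
$$\mathbb E_{0,j}[Y_t^k;Y_t>A_j^+]\le Ce^{-\lambda t}\big(1+(A_j^+)^k\big),\qquad\mathbb P_{0,j}(Y_t<A_j^-)\le Ce^{-\lambda t}.\tag{8}$$
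*Consequently,*
$$\|w(t)\|_k\le(1+Ce^{-\lambda t})\,M_k(\vartheta(t)-\varepsilon t)+Ce^{-\lambda t}.\tag{9}$$
*If $f\ge0$ and $t$ is large, then*
$$\sum_{i\ge\phi^{-1}(\varepsilon t)}i^kw_i(t)\ge(1-Ce^{-\lambda t})\,M_k(\vartheta(t)+2\varepsilon t).\tag{10}$$

*Proof.* Apply Lemma 7 with $\varepsilon/2$. The variable $R=\phi(S_t)-\phi(j)+\vartheta(t)-\varepsilon t/2$ satisfies $\mathbb E[e^{\eta R};S_t\ge2]\le C$. On the event $Y_t>A_j^+$ we have $S_t\ge2$, $R>\varepsilon t/2$ and $\phi(Y_t)\le\phi(A_j^+)+R$. On that event, therefore,
$$Y_t^k\le C\big(1+(A_j^+)^k\big)e^{\eta R/2}\le C\big(1+(A_j^+)^k\big)e^{\eta R-\eta\varepsilon t/4}.$$
This proves the first bound in (8).

If $Y_t<A_j^-$, then $A_j^->0$ and $\phi(S_t)\le\phi(1)+\phi(j)-\vartheta(t)-\varepsilon t$. Markov's inequality and the second estimate of Lemma 7 give the second bound.

Summing the first bound against $|f_j|$ gives (9). For (10), consider an index $j$ that contributes to the right side. Then $j\ge2$ for large $t$ by (3), and $A_j^-\ge\phi^{-1}(\varepsilon t)$ by (1). Now use the second bound in (8). ∎

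Take $k=\alpha$ and $\varepsilon=v/4$ in (9). By (2), $M_\alpha(\sigma)\le\|f\|_1/(\beta\sigma)$. With (3), and the boundedness of $\|w\|_1$ on bounded time intervals, this gives
$$\|w(t)\|_\alpha\le C/t\qquad(t>0).\tag{11}$$

## 4. The remaining clusters and the clock

**Lemma 9.** *In both cases $\|u(t)-w(t)\|_*\le C$ for all $t$. In case (N), $0\le w\le c$.*

*Proof.* In case (N), apply (5) to $c$, with source $a_1c_1^2e_2\ge0$. In case (L), apply it to $e^{tL}f$, with source $(e^{tL}f)_1Le_1$. Both sources are bounded in $\|\cdot\|_*$, so (6) bounds the integral in (5). Finally, $u_1$ is bounded and $\|Q\|_*+\|\xi\|_*<\infty$. ∎

**Lemma 10.** *In case (N), uniformly over solutions of mass $\rho$, as $t\to\infty$,*
$$\|c(t)-w(t)-Q^{\rho-m(t)}\|_1=o(1),\qquad\vartheta(t)=\Theta(t)+o(t).$$

*Proof.* Put $p=c-w$. By Lemma 9, all values of $p$ lie in one compact subset of $\ell^1_1$.

Suppose the first assertion fails along solutions $c^n$ and times $t_n\to\infty$. By Lemma 6 there are $s_n\in[t_n-\sqrt{t_n},t_n]$ with $D(c^n(s_n))\to0$. Pass to a subsequence along which $p^n(s_n)\to x$ and $p^n(t_n)\to y$ in $\ell^1_1$.

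By (4) and (11), $m^n(t_n)-m^n(s_n)\to0$. Hence $x$ and $y$ have the same mass $\sigma=\lim(\rho-m^n(t_n))$. By (11) again, $c^n(s_n)\to x$ and $c^n(t_n)\to y$ coordinatewise. Continuity of $D$ gives $D(x)=0$, so $x=Q^\sigma$. Continuity of $V$ and Lemma 6 give $V(y)\le V(x)$. Since $Q^\sigma$ is the unique minimizer at mass $\sigma$, we get $y=Q^\sigma$. As $\|Q^\sigma-Q^{\sigma'}\|_1=|\sigma-\sigma'|$, this is a contradiction.

The first coordinate of the first assertion reads
$$\dot\vartheta=z_s-Z(\rho-m(t))+o(1).$$
Fix $0<\varepsilon<v/4$. For large $t$ we have $\vartheta-\varepsilon t\ge0$, and Lemma 8 gives
$$M_1(\vartheta+\varepsilon t)-o(1)\le m(t)\le M_1(\vartheta-\varepsilon t)+o(1).$$
So there is a uniform time $T$ after which
$$F(\vartheta+\varepsilon t)-\varepsilon\le\dot\vartheta\le F(\vartheta-\varepsilon t)+\varepsilon.$$
Since $F$ is nonincreasing, both $(\vartheta-\varepsilon t-\Theta)_+$ and $(\Theta-\vartheta-\varepsilon t)_+$ are nonincreasing on $[T,\infty)$. Thus $|\vartheta-\Theta|\le\varepsilon t+CT$, and $\varepsilon$ is arbitrary. ∎

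In particular, in case (N),
$$\|u(t)\|_1\le2\|w(t)\|_1+o(1).\tag{12}$$

## 5. A relative error estimate

When $w$ is small, the error in (12) must be replaced by one that is small relative to $w$.

**Lemma 11.** *There are $\delta_0,\gamma,C>0$ with the following property in both cases. If $0\le\delta\le\delta_0$ and $|\zeta-z|\le\delta$ on $[s,t]$, then*
$$\|u(t)-w(t)+m(t)\xi\|_1\le Ce^{-\gamma(t-s)}+C\sup_{s\le r\le t}\big(\|w(r)\|_\alpha+\delta\|w(r)\|_1\big).$$

*Proof.* For $r\in[s,t]$ put
$$y(r)=U(r,s)u(s),\qquad\nu=\mu(y),\qquad q=u-y+\nu\xi.$$
Then $\mu(q)=0$ and $q(s)=u_1(s)(e_1-\xi)$. By (4), $\dot y=L_\zeta y+\dot\nu e_1$, so
$$\dot q=L_\zeta q-\nu L_\zeta\xi+\dot\nu(\xi-e_1).\tag{13}$$
We estimate $q$ in the Hilbert norm $\|x\|_Q^2=\sum x_i^2/Q_i$, which satisfies $\|x\|_1\le C\|x\|_Q$.

*Step 1: $q$ decays fast enough.* Choose $R$ with $\sqrt{z_s/z}<R<z_s/z$, and $\delta_0$ with $R(z+\delta_0)<z_s$. On $[s,t]$, for $i\ge2$,
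$$GR^i=(R-1)(a_i\zeta-b_i/R)R^i\le CR^i.$$
So $U(r,r')$ has norm at most $e^{C(r-r')}$ on $\ell^1$ with weight $R^i$.

Apply (5) to $u$. The source $u_1L_\zeta e_1$ is bounded in this weighted space, because $Rz<z_s$. It follows that $|q_i|\le C_{s,t}R^{-i}$, and then $|\dot q_i|\le C_{s,t}\,iR^{-i}$ by (13). Since $R^{-2i}/Q_i$ decays geometrically, we may differentiate $\|q\|_Q^2$ termwise and sum by parts. The constant $C_{s,t}$ is not used again.

*Step 2: coercivity.* Put
$$h_i=q_i/Q_i,\qquad\pi_i=a_iQ_i,\qquad\Delta_i=h_{i+1}-h_i-h_1,\qquad\mathcal E=\sum\pi_i\Delta_i^2.$$
Summation by parts gives
$$\langle L_\zeta q,q\rangle_Q=\sum I_i(q)\Delta_i=-z\mathcal E+(\zeta-z)\sum\pi_ih_i\Delta_i.$$

Let $g_i=h_i-ih_1=\sum_{j<i}\Delta_j$. Since $\pi_{i+1}/\pi_i\to z/z_s<1$, there is $r_0<1$ with
$$\sqrt{\pi_i}\,|g_i|\le C\sum_{j<i}r_0^{\,i-j}\sqrt{\pi_j}\,|\Delta_j|.$$
Young's convolution inequality yields the Hardy inequality $\sum\pi_ig_i^2\le C\mathcal E$. The condition $\mu(q)=0$ reads $h_1\sum i^2Q_i=-\sum iQ_ig_i$. Since $\inf a_i>0$, it follows that $h_1^2\le C\mathcal E$. Hence
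$$\|q\|_Q^2\le C\sum\pi_ih_i^2\le C'\mathcal E.$$
After decreasing $\delta_0$, we obtain $\langle L_\zeta q,q\rangle_Q\le-\gamma\|q\|_Q^2$ for some $\gamma\in(0,\lambda_0)$.

*Step 3: conclusion.* We have $I_i(\xi)=(\zeta-z)a_i\xi_i$, so $\|L_\zeta\xi\|_Q\le C\delta$. By (13), (4) and Gronwall's inequality,
$$\|q(t)\|_Q\le Ce^{-\gamma(t-s)}+C\int_s^te^{-\gamma(t-r)}\big(\|y(r)\|_\alpha+\delta\|y(r)\|_1\big)\,dr.$$
Finally, $y(r)-w(r)=U(r,s)(u(s)-w(s))$. Lemma 9 and (6) give $\|y(r)-w(r)\|_1\le Ce^{-\lambda_0(r-s)}$. Replacing $y$ by $w$, both in the integral and in $\|q(t)\|_1$, therefore costs at most $Ce^{-\gamma(t-s)}$. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $C_0$ denote constants independent of $\varepsilon$. It suffices to prove, for every small $\varepsilon$ and all large $t$, that
$$\|u(t)\|_k\ge(\kappa_k-C_0\varepsilon)M_k(\Theta(t)+C_0\varepsilon t)-Ce^{-\lambda t},$$
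$$\|u(t)\|_k\le(\kappa_k+C_0\varepsilon)M_k(\Theta(t)-C_0\varepsilon t)+Ce^{-\lambda t}.$$
Indeed, $\dot\Theta\ge v$ and $M_k$ is nonincreasing, so the theorem follows after decreasing $\varepsilon$ and $\lambda$. Assume $\varepsilon\le\min(\delta_0,1/2)$, and take $t$ so large that $|\vartheta(t)-\Theta(t)|\le\varepsilon t$. This is possible by Lemma 10 in case (N), and $\vartheta=\Theta$ in case (L).

*Lower bound.* By (10), (7) and Lemma 9,
$$\sum_{i\ge\phi^{-1}(\varepsilon t)}i^ku_i(t)\ge(1-\varepsilon)M_k(\Theta(t)+3\varepsilon t)-Ce^{-\lambda t}.\tag{14}$$
The left side is at most $\|u\|_k$. For $k=1$ it is at most $\frac12\|u\|_1$, because $\mu(u)=0$.

*Upper bound for $k=1$.* Put
$$s=(1-\varepsilon)t,\qquad B=M_1\big(\Theta(t)-(z_s+3)\varepsilon t\big).$$
For $r\in[s,t]$, (3) gives $\vartheta(r)-\varepsilon r\ge\Theta(t)-(z_s+2)\varepsilon t$. By (9) and (2), for large $t$,
$$\|w(r)\|_1\le(1+\varepsilon)B+Ce^{-\lambda t},\qquad\|w(r)\|_\alpha\le\frac{2B}{\beta\varepsilon t}+Ce^{-\lambda t}.\tag{15}$$

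In case (N) with $B\ge\varepsilon/4$, (12) and (15) give $\|u(t)\|_1\le(2+3\varepsilon)B$ for large $t$.

In case (N) with $B<\varepsilon/4$, the same estimates give $|c_1-z|\le3\varepsilon/4+o(1)\le\varepsilon$ on $[s,t]$. In this situation, and always in case (L), Lemma 11 applies with $\delta=\varepsilon$. We combine it with (15) and $\|w-m\xi\|_1\le2\|w\|_1$.

In all cases, for large $t$,
$$\|u(t)\|_1\le(2+C_0\varepsilon)B+Ce^{-\lambda t}.\tag{16}$$

*Upper bound for $k>1$.* Choose $\sigma>0$ with $(\sigma/\varepsilon)^{(k-1)/\beta}=\varepsilon$, and put $n=\phi^{-1}(\sigma t)$. Then
$$\|u\|_k\le n^{k-1}\|u\|_1+\|w\|_k+\sum_{i\ge n}i^k|u_i-w_i|.$$
The last term is exponentially small, by (7) and Lemma 9. By (9), the second is at most $(1+\varepsilon)M_k(\Theta(t)-2\varepsilon t)+Ce^{-\lambda t}$. For the first, use (16). The factor $n^{k-1}$ grows only polynomially in $t$, and by (2),
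$$n^{k-1}B\le\varepsilon M_k\big(\Theta(t)-(z_s+4)\varepsilon t\big).$$
Adding the three estimates proves the upper bound. ∎

**Proof of Theorem 2.** In case (L), apply Lemma 11 with $s=t/2$ and $\delta=0$. By (11), for every real $f$ with $\|f\|_1\le1$,
$$\big\|e^{tL}f-w(t)-(\mu(f)-m(t))\xi\big\|_1\le C/t.\tag{17}$$
For $f$ as in the theorem, let $g$ be the restriction of $w(t)$ to the stated interval. Use Lemma 8 with $\varepsilon v$ in place of $\varepsilon$. For $j\in[N_1,N_2]$, the interval contains $[A_j^-,A_j^+]$, and $A_j^\pm\le j$. So (8) gives $\|w(t)-g\|_1\le Ce^{-\lambda t}$, and (17) gives the first estimate. The bounds on $\mu(g)$ follow from (9) and (10), after enlarging $C$ to cover bounded $t$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 3(a).** Write $f=f^+-f^-$, where each part has mass $1/2$. Let $m^\pm=\mu(U(t,0)f^\pm)$. Then
$$\|w\|_1+|m|\le m^++m^-+|m^+-m^-|=2\max(m^+,m^-).$$
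For $\theta\ge0$, the ratio $A(j,\theta)/j$ is nondecreasing in $j$. So (9) and (17) give
$$d_N(t)\le A(N,(1-\varepsilon)vt)/N+C/t.$$
For the lower bound take $f=\frac12(e_N/N-e_1)$, and apply Theorem 1 separately to $e_N/N$ and $e_1$. For large $t$, uniformly in $N\ge2$,
$$d_N(t)\ge(1-\varepsilon)A(N,(1+\varepsilon)vt)/N-e^{-\lambda t}.$$
Since $A(N,vsT_N)/N=(1-s)_+^{1/\beta}$, the limit follows. The last assertion follows from Theorem 1, because $\mathcal M_1$ vanishes on $[T_N,\infty)$. ∎

**Proof of Corollary 3(b).** The formula for $\tau$ shows that it is continuous and strictly decreasing on $(0,\rho]$. The denominator in it is at least $v$, so $\tau\le1/(\beta v)$. Choosing $y=\sqrt{m\rho}$ shows that $\tau(0+)=1/(\beta v)$.

Suppose $f$ is supported in $[1,N]$ and $\mathcal M_1(t)=m'>0$. Put
$$\Theta=\Theta(t),\qquad y=\frac{m'N}{A(N,\Theta)},\qquad x(\theta)=\frac{yA(N,\theta)}N.$$
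For $j\le N$ and $0\le\theta\le\Theta$ we have $A(j,\theta)A(N,\Theta)\ge A(j,\Theta)A(N,\theta)$. Hence $M_1(\theta)\ge x(\theta)$, and in particular $m'\le y\le\rho$. Since $dx/d\theta=-(y/N)^\beta x^\alpha$,
$$t=\int_0^\Theta\frac{d\theta}{F(\theta)}\le N^\beta y^{-\beta}\int_{m'}^y\frac{x^{-\alpha}\,dx}{z_s-Z(\rho-x)}\le N^\beta\tau(m').$$

Conversely, fix $m'\in(0,\rho)$, let $y>m'$ attain the maximum in $\tau(m')$, and take $f=(\rho-y)e_1+(y/N)e_N$. Then $M_1(\theta)=yA(N,\theta)/N$ for $\theta\ge1/\beta$. The same computation shows that $\mathcal M_1$ reaches $m'$ at time $N^\beta\tau(m')+O(1)$.

Let $0<m_1<m<m_2<\rho$. For small $\varepsilon$ and large $t$, Theorem 1 gives
$$\mathcal M_1((1+\varepsilon)t)\ge m_2\ \Longrightarrow\ \|u(t)\|_1\ge2m\ \Longrightarrow\ \mathcal M_1((1-\varepsilon)t)\ge m_1.$$
Therefore, for large $N$,
$$\frac{N^\beta\tau(m_2)-C}{1+\varepsilon}\le t_N(m)\le\frac{N^\beta\tau(m_1)}{1-\varepsilon}.$$
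Let $N\to\infty$, then $\varepsilon\to0$, then $m_1,m_2\to m$. ∎

**Proof of Corollary 4.** (a) By (2), $\mathcal M_k(t)\le(\beta vt)^{-(l-k)/\beta}\|f\|_l$. Theorem 1 gives both upper bounds. For the lower bound on the operator norm, take $f=e_N/N-e_1$ with $N=\lceil\phi^{-1}(4vt)\rceil$. Theorem 1, applied to each term, gives $\|e^{tL}f\|_k\ge N^{k-1}/C$ for large $t$, while $\|f\|_l\le2N^{l-1}$.

(b) Since $M_1(\theta)\to0$, we have $\Theta(t)\sim vt$. Riemann sums give
$$M_k(\theta)\sim c_*(\beta\theta)^{-(l-k)/\beta}\int_1^\infty(x^\beta-1)^{k/\beta}x^{-l-1}\,dx.$$
Apply Theorem 1 and let $\varepsilon\to0$.

For the free energy, the $i$-th term of $H(c|Q)$ is nonnegative and, by convex duality, at least $\eta ic_i-e^{\eta i}Q_i$. Choose $\eta>0$ with $e^\eta z<z_s$, and sum over $i\ge\phi^{-1}(\varepsilon t)$. By (14),
$$H(c(t)|Q)\ge\eta(1-\varepsilon)M_1(\Theta(t)+3\varepsilon t)-Ce^{-\lambda t},$$
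which proves the claim.

(c), (d) Let $\Gamma(x)=\sum_{j\ge x}jc_j(0)$. Then
$$2^{-1/\beta}\,\Gamma(\phi^{-1}(2\theta))\le M_1(\theta)\le\Gamma(\phi^{-1}(\theta)).$$
Combine this with Theorem 1 and $vt\le\Theta(t)\le z_st$. For (d), note that $\Gamma(x)=O(e^{-\eta x^{\beta r}})$ for some $\eta>0$ exactly when the stated moment is finite for some $\eta>0$. ∎

## 8. Proof of Theorem 5

Fix $\omega$ with $\operatorname{Re}\omega<0$. Given $(u_1,u_2)\in\mathbb C^2$, the equations $\omega u_i=(Lu)_i$ for $i\ge2$ determine a sequence $u$, linearly in $(u_1,u_2)$. We show that every such sequence decays faster than any power.

Put $r=z/z_s$, $x_i=I_{i-1}(u)$ and $g_i=b_iu_i+x_i/(1-r)$. The equations read
$$x_{i+1}=x_i-\omega u_i,\qquad b_{i+1}u_{i+1}=za_iu_i-x_{i+1}+a_iQ_iu_1.$$
Since $za_i/b_i\to r$ and $b_i\to\infty$, they give
$$x_{i+1}=\Big(1+\frac\omega{(1-r)b_i}\Big)x_i-\frac\omega{b_i}g_i,$$
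$$|g_{i+1}|\le r|g_i|+o(1)\big(|x_i|+|g_i|\big)+a_iQ_i|u_1|.$$

Choose $K>0$ with $r+|\omega|/K<1$. Put $W_i=|x_i|+K|g_i|/b_i$ and $2\gamma=-\operatorname{Re}\omega/(1-r)>0$. Using $b_{i+1}/b_i\to1$, we get, for large $i$,
$$\begin{aligned}W_{i+1}&\le\Big(1-\frac{2\gamma-o(1)}{b_i}\Big)|x_i|+\Big(r+\frac{|\omega|}K+o(1)\Big)\frac{K|g_i|}{b_i}+CQ_i\\&\le\Big(1-\frac\gamma{b_i}\Big)W_i+CQ_i.\end{aligned}$$
Because $b_i=o(i)$, for every $l$ we eventually have $(1+1/i)^l(1-\gamma/b_i)\le1$. Since $\sum i^lQ_i<\infty$, the sequence $i^lW_i$ is bounded. As $|u_i|\le CW_i$, the decay follows.

The remaining equation $\omega u_1=(Lu)_1$ is one homogeneous linear condition on $(u_1,u_2)$, so it has a nonzero solution. For this solution $\omega\mu(u)=\mu(Lu)=0$, and hence $u\in X_k$ for all $k$. Its truncations, corrected by a multiple of $e_1$ to have zero mass, converge to it in the graph norm, because $\|Lx\|_k\le C\|x\|_{k+1}$. Thus $u$ is an eigenvector of the closure of $L$.

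The spectrum is closed, so it contains the closed left half-plane. Theorem 2.11 of [MP1] requires only $\inf a_i>0$, $a_{i+1}/a_i\to1$, $b_i/a_i\to z_s$ and $a_i,b_i=O(i)$. It therefore applies here, and boundedness of the semigroup gives the reverse inclusion in $X_1$. ∎

## References

Statements from papers with an arXiv number are quoted from the arXiv version.

[BCP] J. M. Ball, J. Carr, O. Penrose, *The Becker–Döring cluster equations: basic properties and asymptotic behaviour of solutions*, Comm. Math. Phys. 104 (1986), 657–692.

[CEL1] J. A. Cañizo, A. Einav, B. Lods, *Trend to equilibrium for the Becker–Döring equations: an analogue of Cercignani's conjecture*, Anal. PDE 10 (2017), 1663–1708; arXiv:1509.07631.

[CEL2] J. A. Cañizo, A. Einav, B. Lods, *Uniform moment propagation for the Becker–Döring equation*, arXiv:1706.03524.

[CL] J. A. Cañizo, B. Lods, *Exponential convergence to equilibrium for subcritical solutions of the Becker–Döring equations*, J. Differential Equations 255 (2013), 905–950.

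[JN] P.-E. Jabin, B. Niethammer, *On the rate of convergence to equilibrium in the Becker–Döring equations*, J. Differential Equations 191 (2003), 518–543.

[MP1] R. W. Murray, R. L. Pego, *Polynomial decay to equilibrium for the Becker–Döring equations*, arXiv:1509.01762; journal version in SIAM J. Math. Anal. (2016).

[MP2] R. W. Murray, R. L. Pego, *Cutoff estimates for the Becker–Döring equations*, arXiv:1609.07965.

[N] B. Niethammer, *On the evolution of large clusters in the Becker–Döring model*, J. Nonlinear Sci. 13 (2003).

[P] O. Penrose, *The Becker–Döring equations at large times and their connection with the LSW theory of coarsening*, J. Stat. Phys. 89 (1997).
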